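\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qd}{\mathcal Q}
\newcommand{\Av}{\mathcal A}
\newcommand{\Ht}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[Truncations of Riemann's series for $\Xi$]
{Truncations of Riemann's Series for $\Xi$: Descending Zeros and the Failure of Haglund's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M26, 30C15; Secondary 11L07, 11M06, 33B20}
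\keywords{Riemann $\Xi$-function, incomplete gamma function, monotonic zeros, Hardy's function, double exponential sums}

\begin{document}

\begin{abstract}
Let $\Xi_N$ be the sum of the first $N$ terms in Riemann's expansion of $\Xi$ in incomplete gamma functions. Haglund conjectured that the zeros of $\Xi_N$ in the first quadrant, listed by increasing real part, have nondecreasing imaginary parts. He also proposed the weaker statement that no nonreal zero precedes the last real zero. Each statement implies the Riemann hypothesis.

We disprove both unconditionally. The first fails for every sufficiently large $N$. There are descending chains of $\gg\log N$ zeros near every height between $1/2$ and an explicit constant $y_*\approx1.24$, and $y_*$ is sharp. The second fails for $X^{1-o(1)}$ values of $N$ in each large dyadic range. We also disprove Haglund's monotonicity conjecture for the Ramanujan $\Xi$-function.

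For the weak statement we show that Hardy's function takes large values of both signs very close to many of the points $4m^2$. This rests on a bound $O(X^{4/3+\eps})$ for double exponential sums whose phase is homogeneous of degree two.
\end{abstract}

\maketitle

\section{Introduction}

Splitting the Mellin integral of the theta function at its symmetry point expresses Riemann's $\Xi$-function as a rapidly convergent series of incomplete gamma functions. Each partial sum keeps the functional equation and has finitely many real zeros. In Haglund's computations the real zeros come first, and the remaining zeros then rise steadily into the upper half-plane. If this pattern persisted, the Riemann hypothesis would follow. We prove that it does not persist.

Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\Xi(z)=\xi(\frac12+iz)$. Riemann's expansion is $\Xi=\sum_{n\ge1}\Phi_n$, where
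\begin{equation}\label{eq:Phi}
\Phi_n(z)=\int_0^\infty\bigl(8\pi^2n^4e^{9t/2}-12\pi n^2e^{5t/2}\bigr)
\exp(-\pi n^2e^{2t})\cos zt\,dt .
\end{equation}
It converges locally uniformly in $\C$. Put
\[
\Xi_N=\sum_{n\le N}\Phi_n,\qquad \Qd=\{z:\re z\ge0,\ \im z\ge0\}.
\]
A function has \emph{monotonic zeros} in a region if its zeros there, listed by increasing real part, have nondecreasing imaginary parts. We write $z=x+iy$ and $e(t)=e^{2\pi it}$, and sums and products over $p$ run over primes.

The following statements are Conjecture~1 and Remark~1 of \cite{Haglund}.

\begin{conjecture}[Haglund]\label{conj}
Let $N\ge1$.
\begin{enumerate}
\item[(a)] The function $\Xi_N$ has monotonic zeros in $\Qd$.
\item[(b)] \textup{(Weak form.)} No nonreal zero of $\Xi_N$ in $\Qd$ has real part less than the largest real zero of $\Xi_N$.
\end{enumerate}
\end{conjecture}

Haglund showed that either form implies the Riemann hypothesis, and he checked (b) numerically for $N\le10$. The implication survives the removal of finitely many $N$, so the behavior for large $N$ is what matters.

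\subsection*{Main results}
The function
\begin{equation}\label{eq:B}
B(\sigma)=\sum_p\frac{\log p}{p^\sigma-p^{-\sigma}}\qquad(\sigma>1)
\end{equation}
decreases continuously from $\infty$ to $0$. Define $y_*>\frac12$ by $B(\frac12+y_*)=\pi/4$. Numerically $y_*\approx1.24$.

\begin{theorem}[Failure of monotonicity and the critical height]\label{thm:strong}
Fix $\frac12<y_1<y_2$. The following hold for every sufficiently large $N$.
\begin{enumerate}
\item[(i)] If $y_2\le y_*$, then $\Xi_N$ has zeros $z_1,\dots,z_k\in\Qd$, with $k\gg_{y_1,y_2}\log N$, such that
\[
\re z_1<\dots<\re z_k,\qquad y_2>\im z_1>\dots>\im z_k>y_1 .
\]
\item[(ii)] If $y_1>y_*$, then the zeros of $\Xi_N$ in the half-strip $x\ge0$, $y_1\le y\le y_2$ are simple and monotonic.
\end{enumerate}
In particular, Conjecture~\ref{conj}\textup{(a)} holds for at most finitely many $N$.
\end{theorem}

The zeros in (i) stay away from the real axis, so they do not contradict the weak form. That form needs a different argument.

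\begin{theorem}[Failure of the weak form]\label{thm:weak}
Let $\eps>0$ and let $X$ be sufficiently large. For at least $X^{1-\eps}$ integers $N$ with $X\le N+1\le2X$, the function $\Xi_N$ has a real zero $\gamma$ and a nonreal zero $z\in\Qd$ with
\[
\re z\le\gamma-(\log N)^{1/7}.
\]
In particular, Conjecture~\ref{conj}\textup{(b)} fails for infinitely many $N$.
\end{theorem}

\subsection*{Hardy's function near the squares}
The zeros of $\Xi_N$ leave the real axis near $4(N+1)^2$. To produce a late real zero we need a large value of $\Xi$, of prescribed sign, very close to this sparse sequence. Let $Z(t)=e^{i\theta(t)}\zeta(\frac12+it)$ be Hardy's function. Let $\mu\in[0,\frac16]$ be such that $\zeta(\frac12+it)\ll_\eps(1+|t|)^{\mu+\eps}$. One may take $\mu=\frac16$ unconditionally, and $\mu=0$ on the Riemann hypothesis \cite[Chapters V and XIV]{Titchmarsh}.

\begin{theorem}[Large values of both signs]\label{thm:Z}
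Let $\eps>0$, let $X$ be sufficiently large, and let $U$ be real with $|U|\le(\log X)^2$. For each choice of sign there are at least $X^{1-2\mu-\eps}$ integers $m\in[X,2X]$ such that
\[
\max_{|u|\le2\log\log X}\ \pm Z(4m^2+U+u)\ge\exp\bigl((\log X)^{3/20}\bigr).
\]
\end{theorem}

\subsection*{The Ramanujan $\Xi$-function}
Let $\tau(n)$ be Ramanujan's function and let $L_\Delta(s)=\sum_n\tau(n)n^{-11/2-s}$. The even entire function $\Xi_\Delta(z)=(2\pi)^{-6-iz}\Gamma(6+iz)L_\Delta(\frac12+iz)$ has the expansion
\[
\Xi_\Delta(z)=\sum_{n\ge1}\tau(n)G_n(z),\qquad
G_n(z)=2\int_0^\infty\exp(6t-2\pi ne^t)\cos zt\,dt .
\]
Let $\Xi_{\Delta,N}$ be the sum of the first $N$ terms. Conjecture~2 of \cite{Haglund} asserts that every $\Xi_{\Delta,N}$ has monotonic zeros in $\Qd$.

\begin{theorem}[The Ramanujan case]\label{thm:Delta}
For infinitely many $N$, the function $\Xi_{\Delta,N}$ does not have monotonic zeros in $\Qd$.
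\end{theorem}

\subsection*{Outline of the proof}
There are four parts.

\medskip
\noindent\emph{Reduction to a level set (Section~\ref{sec:tail}).}
The tail $R_N=\Xi-\Xi_N$ varies slowly and has no zeros in a wide strip. The zeros of $\Xi_N$ in that strip are the solutions of $F_N=1$, where $F_N=\Xi/R_N$. Near
\begin{equation}\label{eq:TN}
T_N=4(N+1)^2+\frac6\pi\log(N+1),
\end{equation}
the modulus of $F_N$ is comparable to $N^ye^{-\pi(x-T_N)/4}|\zeta(\frac12+y+ix)|$.

\medskip
\noindent\emph{Nonreal zeros (Sections~\ref{sec:descent} and~\ref{sec:early}).}
The curve $|F_N|=1$ descends where $\log|\zeta|$ increases at a rate greater than $\pi/4$. Almost periodicity then gives Theorems~\ref{thm:strong} and~\ref{thm:Delta}. Separately, we show that $F_N$ cannot omit both $0$ and $1$ in a short rectangle above the real axis. On the Riemann hypothesis, this gives a nonreal zero of $\Xi_N$ within $O(\log\log N)$ of $T_N$.

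\medskip
\noindent\emph{A double exponential sum (Section~\ref{sec:sum}).}
A smoothed sum of $Z$ over the points $4m^2$, with $m\asymp X$, is essentially $X^{-1/2}$ times a double sum with about $X^2$ terms. To detect cancellation in $Z$ we must bound the double sum by less than $X^{3/2}$. Its phase is homogeneous of degree two, so it is nearly a quadratic form on sectors of angle $X^{-2/3}$. Each sector gives a theta sum, controlled by a lattice in $\R^4$. We prove square-root cancellation on average over the sectors and obtain $X^{4/3+\eps}$.

\medskip
\noindent\emph{Late real zeros (Sections~\ref{sec:Z} and~\ref{sec:weak}).}
The resonance method converts this cancellation into Theorem~\ref{thm:Z}, and hence into real zeros of $\Xi_N$ beyond $T_N$. This proves Theorem~\ref{thm:weak} if the Riemann hypothesis is true. If it is false, Hurwitz's theorem supplies the nonreal zero instead.

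\subsection*{Related work}
P\'olya \cite{Polya} and Hejhal \cite{Hejhal} studied approximations to $\Xi$ in which the kernel of \eqref{eq:Phi} is symmetrized, and Ki \cite{Ki} studied approximations to $\Xi_\Delta$. The unsymmetrized truncations were introduced by Haglund \cite{Haglund}, which is the closest earlier work. His asymptotic analysis keeps $N$ fixed and lets $z\to\infty$. We know of no earlier result that decides any of the three statements above for infinitely many $N$.

Results on zeros of $Z$ in every short interval, such as \cite{Karatsuba}, require intervals whose length is a power of the height. Mean squares of $\zeta$ along polynomial sequences were studied near the line $\re s=1$ by Sourmelidis \cite{Sourmelidis}.

Several of our tools are established ones. We use Soundararajan's resonance method \cite{Sound}. Comparing resonated averages of $Z$ and $\zeta$ to get large values of both signs follows Mahatab \cite{Mahatab}, who averages over long intervals. Doubly exponential kernels are a device of Ramachandra \cite{Ramachandra}. The height function in Lemma~\ref{lem:step}, and the scheme of its proof, are those of Eskin, Margulis and Mozes \cite[Section~5]{EMM}. Bounds for theta sums in terms of lattice heights appear in \cite{Gotze,BGHM,MW}. Binary theta functions with the scaling used here also occur in recent work on cubic exponential sums \cite{Cubic}.

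\subsection*{Scope}
All the theorems are unconditional and use no numerical computation. They do not identify the first $N$ at which either form fails, and we claim no priority for individual counterexamples found by computation. Theorem~\ref{thm:weak} does not exclude the weak form holding along some other infinite sequence of $N$, which would still imply the Riemann hypothesis. We do not treat the weak form for $\Xi_\Delta$, or Haglund's conjectures on a single incomplete gamma function and on zero trajectories.

\section{The tail and the transition point}\label{sec:tail}

We first evaluate the tail $R_N=\Xi-\Xi_N$ with a relative error, and then compare it with $\Xi$. From now on $N$ is large, and
\[
M=N+1,\qquad A=\pi M^2,\qquad L=\log M .
\]

\begin{lemma}[Uniform tail asymptotic]\label{lem:tail}
Uniformly for $|\im z|\le A$,
\[
R_N(z)=\frac{16A^3e^{-A}}{4A^2+z^2}\bigl(1+O(A^{-1})\bigr).
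\]
In particular, $R_N$ has no zeros in this strip and is positive on $\R$, and $R_N'/R_N\ll A^{-1}$ for $|\im z|\le A/2$.
\end{lemma}

\begin{proof}
Put $t=v/(2A)$ and $w=z/(2A)$ in \eqref{eq:Phi}. Then
\[
R_N(z)=4Ae^{-A}\int_0^\infty\sum_{n\ge M}\psi_n(v)\cos wv\,dv,
\]
where, with $a=\pi n^2$,
\[
\psi_n(v)=\Bigl(\frac{a^2}{A^2}e^{9v/(4A)}-\frac{3a}{2A^2}e^{5v/(4A)}\Bigr)\exp(A-ae^{v/A}).
\]
For $n=M$ the last factor is $e^{-v-d(v)}$, where $d(v)=A(e^{v/A}-1-v/A)\ge0$. The functions $d,d',d''$ are all $O(A^{-1}(1+v^2)e^{v/A})$. Hence $\psi_M(v)-e^{-v}$ and its first two derivatives are $O(A^{-1}e^{-3v/4})$.

For $n>M$ we have $A-ae^{v/A}\le A-a-v$. Thus $\psi_n$ and its first two derivatives are $O((a/A)^4e^{A-a}e^{-3v/4})$. The sum of these bounds over $n>M$ is $O(e^{-M}e^{-3v/4})$.

So $E(v)=\sum_{n\ge M}\psi_n(v)-e^{-v}$ satisfies $E,E',E''\ll A^{-1}e^{-3v/4}$. Since $|\im w|\le\frac12$, a direct estimate and two integrations by parts give
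\[
\int_0^\infty E(v)\cos wv\,dv\ll\frac1{A(1+|w|^2)} .
\]
The main term is $\int_0^\infty e^{-v}\cos wv\,dv=(1+w^2)^{-1}$. This proves the asymptotic formula. The bound for $R_N'/R_N$ follows from it by Cauchy's estimate.
\end{proof}

Thus $F_N=\Xi/R_N$ is holomorphic for $|\im z|<A$, and there
\begin{equation}\label{eq:factor}
\Xi_N=R_N\,(F_N-1).
\end{equation}
For $\sigma>1$ put
\begin{equation}\label{eq:D}
D(\sigma,x)=\frac{\partial}{\partial x}\log|\zeta(\sigma+ix)|
=-\sum_p(\log p)\,\im\frac{p^{-\sigma+ix}}{1-p^{-\sigma+ix}} .
\end{equation}

\begin{proposition}[Local model]\label{prop:model}
Fix $\frac12<y_1<y_2$ and let $|x-T_N|\le L^2$. For $0\le y\le y_2$,
\begin{equation}\label{eq:size}
|F_N(z)|\asymp\exp\Bigl(Ly-\frac\pi4(x-T_N)\Bigr)\,\bigl|\zeta(\tfrac12+y+ix)\bigr|,
\end{equation}
and $F_N(x)$ has the sign of $-Z(x)$. For $y_1\le y\le y_2$, the function $h=\log|F_N|$ satisfies
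\begin{equation}\label{eq:h}
\begin{gathered}
h=Ly-\frac\pi4(x-T_N)+O(1),\qquad h_y=L+O(1),\\
h_x=D(\tfrac12+y,x)-\frac\pi4+O(M^{-2}).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Write $\xi=\Gamma_\xi\,\zeta$. For bounded $\sigma$ and $x\ge1$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\begin{gathered}
|\Gamma_\xi(\sigma+ix)|\asymp x^{(\sigma+3)/2}e^{-\pi x/4},\\
\frac{\Gamma_\xi'}{\Gamma_\xi}(\sigma+ix)=\frac12\log\frac x{2\pi}+\frac{\pi i}4+O(x^{-1}).
\end{gathered}
\end{equation}
The functional equation gives $|\Xi(z)|=|\xi(\frac12+y+ix)|$. In our range $x\asymp M^2$, and $|R_N(z)|\asymp M^2e^{-\pi M^2}$ by Lemma~\ref{lem:tail}. Since $M^{3/2}e^{\pi M^2}=e^{\pi T_N/4}$, this proves \eqref{eq:size}. The sign follows from $R_N(x)>0$ and $\Xi(x)=-|\Gamma_\xi(\frac12+ix)|Z(x)$.

For $y\ge y_1$, both $\log\zeta$ and $\zeta'/\zeta$ are bounded at $\frac12+y+ix$. Now \eqref{eq:h} follows from \eqref{eq:size}, \eqref{eq:stirling} and $R_N'/R_N\ll M^{-2}$.
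\end{proof}

\section{Descending zeros and the critical height}\label{sec:descent}

Above height $\frac12$, the slope of the curve $|F_N|=1$ is governed by an almost periodic function. We state the resulting criterion in a form that applies to both $\Xi$ and $\Xi_\Delta$.

\subsection{A criterion for descent}

\begin{lemma}[Descending chains]\label{lem:descent}
Fix $c,y_0,r_0>0$. Let $\mathcal D(x,y)$ be real and uniformly continuous on the strip $|y-y_0|\le r_0$. Suppose that $\mathcal D(\cdot,y_0)$ is Bohr almost periodic and that $\sup_x\mathcal D(x,y_0)>c$.

Consider a sequence of triples $(F,T,L)$ with $L\to\infty$, where $F$ is holomorphic and zero-free on $|x-T|\le L^2$, $|y-y_0|\le r_0$. Suppose that $h=\log|F|$ satisfies, uniformly there,
\[
h=Ly-c(x-T)+O(1),\qquad h_y=L+O(1),\qquad h_x=\mathcal D-c+o(1).
\]
Then, for large $L$, the equation $F=1$ has $\gg L$ solutions in this rectangle whose real parts strictly increase and whose imaginary parts strictly decrease.
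\end{lemma}

\begin{proof}
By almost periodicity there are $\eta,\ell>0$ such that every interval of length $\ell$ contains a point $x_0$ with $\mathcal D(x_0,y_0)>c+3\eta$. Choose such a point within $\ell$ of $T+Ly_0/c$. By uniform continuity there is $r\in(0,r_0)$, independent of $L$, such that $\mathcal D>c+2\eta$ on the square $|x-x_0|\le r$, $|y-y_0|\le r$.

On this square, for large $L$,
\[
h=L(y-y_0)+O(1),\qquad h_y\ge L/2,\qquad h_x\ge\eta .
\]
The set $h=0$ in the square is therefore the graph of a smooth function $y(x)$ on $[x_0-r,x_0+r]$, and $y'=-h_x/h_y<0$. By the Cauchy--Riemann equations,
\[
\frac d{dx}\arg F(x+iy(x))=-h_y+h_xy'\le-L/2 .
\]
Hence $F=1$ at no fewer than $rL/(2\pi)-1$ points of the graph.
\end{proof}

\subsection{The Riemann $\Xi$-function}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The map $w\mapsto w/(1-w)$ sends the circle $|w|=\varrho<1$ to a circle with real center and radius $\varrho/(1-\varrho^2)$. The numbers $\log p$ are linearly independent over $\mathbb Q$. Kronecker's theorem and \eqref{eq:D} therefore give
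\begin{equation}\label{eq:sup}
\sup_xD(\sigma,x)=B(\sigma)\qquad(\sigma>1).
\end{equation}

For (i), choose $y_0$ and $r_0>0$ with $[y_0-r_0,y_0+r_0]\subset(y_1,y_2)$. Then $B(\frac12+y_0)>\pi/4$. The series \eqref{eq:D} converges uniformly on this strip, so $\mathcal D(x,y)=D(\frac12+y,x)$ is uniformly continuous and almost periodic in $x$. By \eqref{eq:h}, Lemma~\ref{lem:descent} applies to $F_N$ with $c=\pi/4$. Now (i) follows from \eqref{eq:factor}.

For (ii), we have $|\Xi(z)|\asymp(1+x)^{7/4+y/2}e^{-\pi x/4}$ throughout the half-strip. At a zero of $\Xi_N$ we have $\Xi=R_N$, so Lemma~\ref{lem:tail} gives $\pi x/4=A+O(\log(A+x))$. Hence $x=T_N+O(L)$, and all the zeros in question lie in the rectangle of Proposition~\ref{prop:model}.

Since $B(\frac12+y_1)<\pi/4$, equations \eqref{eq:h} and \eqref{eq:sup} give $h_x<0<h_y$ on this rectangle. Thus $F_N'\ne0$ there, and the zeros are simple. If $z\ne z'$ were zeros with $\re z\le\re z'$ and $\im z\ge\im z'$, then $h(z')<h(z)$. This is impossible, because both values are $0$.
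\end{proof}

\subsection{The Ramanujan $\Xi$-function}

\begin{proof}[Proof of Theorem~\ref{thm:Delta}]
The sequence $|\tau(n)|e^{-n}$ tends to $0$ and is not eventually $0$. So there are infinitely many $M$ with
\[
\tau(M)\ne0,\qquad|\tau(n)|\le e^{n-M}|\tau(M)|\quad(n>M).
\]
Take such an $M$ large, and put $L=\log M$ and $R=\Xi_\Delta-\Xi_{\Delta,M-1}$.

With $a=2\pi n$, the substitution $t=v/a$ and the argument used for $\psi_M$ in Lemma~\ref{lem:tail} give
\[
G_n(z)=\frac{2ae^{-a}}{a^2+z^2}\bigl(1+O(a^{-1})\bigr)\qquad(|\im z|\le a/2).
\]
On the disk $|z-4M|\le M$ we have $\re z^2\ge0$ and $|z|\le5M$. Since $1+25/(4\pi^2)<2$, it follows that $|G_n/G_M|\le2e^{-2\pi(n-M)}$ there for $n>M$. Also $2\sum_{j\ge1}e^{(1-2\pi)j}<\frac12$. Therefore $|R|\asymp|\tau(M)|M^{-1}e^{-2\pi M}$ on the disk. The Borel--Carath\'eodory inequality gives $R'/R\ll M^{-1}$ for $|z-4M|\le M/2$.

Put $F=\Xi_\Delta/R$ and
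\[
T=4M+\frac2\pi\log\frac{M^{13/2}}{|\tau(M)|}.
\]
Since $1\le|\tau(M)|\ll M^6$, we have $T=4M+O(L)$. Stirling's formula gives $|\Gamma(6+y+ix)|\asymp x^{11/2+y}e^{-\pi x/2}$. As in Proposition~\ref{prop:model}, the three estimates required in Lemma~\ref{lem:descent} then hold on any fixed closed strip of finite width in $y>\frac12$, with
\[
c=\pi/2,\qquad\mathcal D(x,y)=\partial_x\log|L_\Delta(\tfrac12+y+ix)| .
\]

Write $\tilde\tau(n)=\tau(n)n^{-11/2}$ and $\sigma=\frac12+y>1$. Deligne's bound $|\tilde\tau(p)|\le2$ \cite{Deligne}, the Euler product and Kronecker's theorem give
\[
\sup_x\mathcal D(x,y)\ge\sum_p\frac{|\tilde\tau(p)|\log p}{p^\sigma}-O(1)
\ge\frac12\sum_p\frac{\tilde\tau(p)^2\log p}{p^\sigma}-O(1),
\]
uniformly for $\sigma>1$. By Rankin \cite{Rankin}, the series $\sum_n\tilde\tau(n)^2n^{-s}$ has a pole at $s=1$. Its Euler product shows that the last sum tends to infinity as $\sigma\downarrow1$. We may therefore fix $y_0>\frac12$ with $\sup_x\mathcal D(x,y_0)>\pi/2$. Lemma~\ref{lem:descent} now gives a descending chain of zeros of $\Xi_{\Delta,M-1}=R\,(F-1)$.
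\end{proof}

\section{A nonreal zero near the transition point}\label{sec:early}

The zeros found so far lie at distance $\asymp\log N$ from $T_N$. For the weak form we need a nonreal zero much closer to $T_N$. The following argument finds one without any estimate for $\zeta$ inside the critical strip.

\begin{proposition}[An early nonreal zero]\label{prop:early}
For every sufficiently large $N$, at least one of $\Xi$ and $\Xi_N$ has a zero in
\[
\Omega=\{z:T_N<x<T_N+4\log L,\ 0<y<3\}.
\]
\end{proposition}

\begin{proof}
Suppose not. Then $F_N$ omits $0$ and $1$ on $\Omega$. Put $v(x)=\frac\pi4(x-T_N)$ and $\Omega'=\Omega\cap\{y>\frac34\}$. On $\Omega'$ we have $\log|F_N|=Ly-v(x)+O(1)$ by \eqref{eq:h}, so $1/F_N\to0$ uniformly there.

\smallskip
\noindent\emph{A positive harmonic function.}
The modular function $\lambda$ is a universal covering map from the upper half-plane onto $\C\setminus\{0,1\}$. It is a power series $16q+O(q^2)$ in $q=e^{\pi iw}$. Inverting this series, we obtain a holomorphic function $w$ on $\Omega'$ with
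\[
\lambda(w)=1/F_N,\qquad \pi\im w=\log|F_N|+O(1).
\]
Since $\Omega$ is simply connected, this lift extends to a holomorphic map from $\Omega$ to the upper half-plane. Thus $f=\pi\im w$ is positive and harmonic on $\Omega$. For an absolute constant $C_0$,
\begin{equation}\label{eq:f}
|f(z)-Ly+v(x)|\le C_0\qquad(z\in\Omega').
\end{equation}

\smallskip
\noindent\emph{A barrier.}
Let $x_0=T_N+2\log L$, and consider the harmonic function
\[
b(z)=\frac y2\bigl(2L-v(x)-C_0\bigr)
-2L\,\frac{\cosh(x-x_0)\cos(y-1)}{\cosh(\log L)\cos1}
\]
on the rectangle $|x-x_0|\le\log L$, $0\le y\le2$. On the top side $b\le f$, by \eqref{eq:f}. On the other three sides $b\le0$. Since $f>0$, the minimum principle gives $f\ge b$ inside the rectangle.

At $z=x_0+i$, the subtracted term in $b$ is less than $8$. Hence
\[
L-v(x_0)+C_0\ge L-\tfrac12v(x_0)-\tfrac12C_0-8,
\]
that is, $v(x_0)\le3C_0+16$. But $v(x_0)=\frac\pi2\log L\to\infty$, a contradiction.
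\end{proof}

\section{Exponential sums with a homogeneous phase}\label{sec:sum}

This section is independent of the preceding ones. Its goal is the following estimate.

\begin{proposition}[Phases of degree two]\label{prop:sum}
Let $g$ be a smooth real function on $(0,\infty)$ whose third derivative never vanishes. Let $X,H\ge1$, $\rho>0$ and $\beta\in\R$. Let $W$ be smooth and supported in $[1,2]^2$, with partial derivatives of order $j$ bounded by $H^j$ for $0\le j\le6$. Then
\[
\sum_{m,n}W\Bigl(\frac mX,\frac{\rho n}X\Bigr)
e\Bigl(\beta m^2+m^2g\Bigl(\frac{\rho n}m\Bigr)\Bigr)
\ll_{g,\eps}(1+\rho^{-1})H^3X^{4/3+\eps}.
\]
\end{proposition}

We may assume $0\le\beta<1$, and we absorb $\beta$ into $g$. All the constants below are uniform in this $\beta$.

\subsection{Heights of lattices}
Let $\Lambda\subset\R^4$ be a lattice of covolume one. For a subspace $V$ spanned by vectors of $\Lambda$, let $d(V)$ be the covolume of $V\cap\Lambda$ in $V$, with $d(\{0\})=1$. Put
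\[
\alpha_i(\Lambda)=\max_{\dim V=i}d(V)^{-1}\quad(0\le i\le4),\qquad
\alpha(\Lambda)=\max_i\alpha_i(\Lambda).
\]
Thus $\alpha_0=\alpha_4=1$. We use two standard facts. The first is \cite[Lemma~5.6]{EMM}:
\begin{equation}\label{eq:submod}
d(V\cap V')\,d(V+V')\le d(V)\,d(V').
\end{equation}
The second is
\begin{equation}\label{eq:count}
\sum_{v\in\Lambda}(1+|v|)^{-6}\ll\alpha(\Lambda).
\end{equation}
Indeed, let $\mu_1\le\dots\le\mu_4$ be the successive minima. The ball of radius $R\ge1$ contains $\ll\prod_j(1+R/\mu_j)$ lattice points. This is $\ll R^4\alpha(\Lambda)$, because $\alpha_i\ge(\mu_1\cdots\mu_i)^{-1}$.

For $\delta>0$ put
\[
a_\delta=\operatorname{diag}(\delta^{-3/2},\delta^{-1/2},\delta^{1/2},\delta^{3/2}).
\]
Fix a compact subset of $\R\setminus\{0\}$. Call a $4\times4$ matrix $\n$ \emph{admissible} if its three superdiagonal entries lie in this set and its other entries vanish.

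\begin{lemma}[One averaging step]\label{lem:step}
There is a constant $C_1\ge1$ with the following property. For every $K\ge2$ there is $\eta\in(0,1]$ such that the function
\[
\Ht(\Lambda)=\sum_{i=0}^4\eta^{i(4-i)}\alpha_i(\Lambda)^{1/2}
\]
satisfies
\[
\int_{-1}^1\Ht(a_{1/K}e^{y\n}\Lambda)\,dy\le C_1\Ht(\Lambda)
\]
for every admissible $\n$ and every $\Lambda$ of covolume one.
\end{lemma}

\begin{proof}
Write $g_y=a_{1/K}e^{y\n}$. Implied constants in this proof are independent of $K$.

\smallskip
\noindent\emph{A single multivector.}
We claim that, for $1\le i\le3$ and $0\ne w\in\bigwedge^i\R^4$,
\begin{equation}\label{eq:vector}
\int_{-1}^1\|g_yw\|^{-1/2}dy\ll\|w\|^{-1/2}.
\end{equation}
Conjugating by a diagonal matrix that is bounded together with its inverse, we may assume that the superdiagonal entries of $\n$ are all $1$.

Let $\mathcal V_d$ be the space of polynomials of degree at most $d$, viewed as the $d$-th symmetric power representation of $\mathrm{SL}_2(\R)$. Identify $\R^4$ with $\mathcal V_3$ through the derivatives at $0$. Then $g_y$ comes from an element of $\mathrm{SL}_2(\R)$ that acts on each $\mathcal V_d$ by
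\[
P(t)\longmapsto K^{d/2}P(y+t/K).
\]
The three exterior powers are $\mathcal V_3$, $\mathcal V_4\oplus\mathcal V_0$ and $\mathcal V_3$. By passing to the component of $w$ of largest norm, it suffices to prove \eqref{eq:vector} for $P\in\mathcal V_d$ with $d\in\{0,3,4\}$.

Let $z_j$ be the roots of $P$, and let $x_j$ be the point of $[-1,1]$ nearest to $z_j$. If $\deg P<d$, put $x_j=0$ for the remaining $j\le d$. Norms of polynomials of bounded degree are multiplicative up to constants. So for $|y|\le1$,
\[
\frac{\|g_yP\|}{\|P\|}\asymp K^{d/2}\prod_{j\le\deg P}\frac{|y-z_j|+K^{-1}}{1+|z_j|}
\gg K^{d/2}\prod_{j\le d}\bigl(|y-x_j|+K^{-1}\bigr).
\]
By H\"older's inequality, the left side of \eqref{eq:vector} is
\[
\ll\|P\|^{-1/2}K^{-d/4}\int_{-2}^2\bigl(|y|+K^{-1}\bigr)^{-d/2}dy .
\]
The integral is $O(1)$, $O(K^{1/2})$ and $O(K)$ for $d=0,3,4$ respectively. This proves \eqref{eq:vector}.

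\smallskip
\noindent\emph{Passage to lattices.}
Let $\kappa=\kappa(K)\ge1$ bound the norms of $g_y^{\pm1}$ on all exterior powers, for $|y|\le1$ and all admissible $\n$. Fix $1\le i\le3$, and let $V$ attain $\alpha_i=\alpha_i(\Lambda)$.

Suppose first that $d(V')\ge\kappa^2d(V)$ for every other $V'$ of dimension $i$. Then $g_yV$ attains $\alpha_i(g_y\Lambda)$ for all $|y|\le1$. By \eqref{eq:vector},
\[
\int_{-1}^1\alpha_i(g_y\Lambda)^{1/2}dy\ll\alpha_i^{1/2}.
\]
Otherwise there is $V'\ne V$ of dimension $i$ with $d(V')<\kappa^2d(V)$. Put $j=i-\dim(V\cap V')\ge1$. By \eqref{eq:submod} we have $\alpha_i^2\le\kappa^2\alpha_{i-j}\alpha_{i+j}$, and so
\[
\alpha_i(g_y\Lambda)^{1/2}\le(\kappa\alpha_i)^{1/2}\le\kappa(\alpha_{i-j}\alpha_{i+j})^{1/4}.
\]
The function $q(i)=i(4-i)$ satisfies $q(i)=j^2+\frac12(q(i-j)+q(i+j))$. Hence in this case
\[
\eta^{q(i)}\alpha_i(g_y\Lambda)^{1/2}\le\kappa\eta^{j^2}\Ht(\Lambda).
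\]
Take $\eta=1/\kappa$ and sum over $i$. The terms $i=0,4$ are constant.
\end{proof}

\subsection{A curve of lattices}
Let $\G=\Z\times\rho\Z$, with dual lattice $\G^*=\Z\times\rho^{-1}\Z$. For $x>0$ define a linear map $C(x)\colon(h_1,h_2,\nu_1,\nu_2)\mapsto(f_0,f_1,f_2,f_3)$ by
\begin{equation}\label{eq:C}
\begin{aligned}
f_3&=h_1,& f_1&=\nu_2-g'(x)h_1-g''(x)f_2,\\
f_2&=h_2-xh_1,\qquad& f_0&=\nu_1+x\nu_2-2g(x)h_1-g'(x)f_2 .
\end{aligned}
\end{equation}
Its determinant is $\pm1$. Differentiation in $x$ gives
\[
f_0'=f_1,\qquad f_1'=-g'''(x)f_2,\qquad f_2'=-f_3,\qquad f_3'=0 .
\]
Thus $C'(x)=\n_xC(x)$, where $\n_x$ has superdiagonal $(1,-g'''(x),-1)$ and no other nonzero entries. We choose the compact set above so that $\n_x$ is admissible for $\frac18\le x\le4$. Put
\[
\Lambda(x,\delta)=a_\delta C(x)(\G\times\G^*).
\]

\begin{lemma}[Mean height along the curve]\label{lem:curve}
For $0<\delta\le1$,
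\[
\int_{1/4}^3\alpha(\Lambda(x,\delta))^{1/2}dx\ll_{g,\eps}\delta^{-\eps}\max(\rho,\rho^{-1})^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose $K\ge2$ with $K^\eps\ge2C_1$, and let $\Ht$ be as in Lemma~\ref{lem:step}. Then $\Ht\asymp_K\alpha^{1/2}$.

Let $\frac18\le x\le4$, $|y|\le1$ and $0<\sigma\le\frac1{16}$. The matrix
\[
P(y)=a_\sigma C(x+\sigma y)C(x)^{-1}a_\sigma^{-1}
\]
satisfies $P(0)=I$ and $P'(y)=\n_{x+\sigma y}P(y)$. Hence $P(y)=e^{y\n_x}+O(\sigma)$, and
\[
\Lambda(x+\sigma y,\sigma/K)=a_{1/K}P(y)\Lambda(x,\sigma)
=\bigl(I+O_K(\sigma)\bigr)a_{1/K}e^{y\n_x}\Lambda(x,\sigma).
\]
There is $\sigma_0=\sigma_0(K,g)\le\frac1{16}$ such that, for $\sigma\le\sigma_0$, the factor $I+O_K(\sigma)$ at most doubles $\Ht$.

Let $J$ be an interval whose $\sigma$-neighborhood $J^\sigma$ lies in $[\frac18,4]$. For $\sigma\le\sigma_0$, Lemma~\ref{lem:step} gives
\begin{align*}
\int_J\Ht(\Lambda(x,\sigma/K))\,dx
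&\le\frac12\int_{J^\sigma}\int_{-1}^1\Ht(\Lambda(x+\sigma y,\sigma/K))\,dy\,dx\\
&\le C_1\int_{J^\sigma}\Ht(\Lambda(x,\sigma))\,dx .
\end{align*}
Let $k\ge0$ be the least integer with $\delta K^k>\sigma_0/K$. Starting from $J=[\frac14,3]$, apply this inequality with $\sigma=\delta K,\dots,\delta K^k$. These scales are at most $\sigma_0$, and their sum is at most $\frac18$. The total factor is $C_1^k\le K^{k\eps}\le\delta^{-\eps}$.

The final scale $\sigma=\delta K^k$ lies in $(\sigma_0/K,1]$. There $a_\sigma C(x)$ and its inverse are bounded in terms of $K$ and $g$. Hence
\[
\alpha(\Lambda(x,\sigma))\ll\alpha(\G\times\G^*)\le\max(\rho,\rho^{-1}),
\]
which completes the proof.
\end{proof}

\subsection{Dissection into theta sums}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
For bounded $X$ the estimate is trivial, so assume that $X$ is large. Put $\delta=X^{-2/3}$. Fix a smooth function $\omega$, supported in $[-1,1]$, with integral $1$. The sum in the proposition equals $\delta^{-1}\int_{1/4}^3S_x\,dx$, where
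\[
S_x=\sum_{v\in\G}W(v/X)\,\omega\Bigl(\frac{v_2/v_1-x}\delta\Bigr)\,e\bigl(v_1^2g(v_2/v_1)\bigr).
\]

\smallskip
\noindent\emph{Replacement by a quadratic form.}
Define
\begin{gather*}
Q(v)=g(x)v_1^2+g'(x)v_1(v_2-xv_1)+\tfrac12g''(x)(v_2-xv_1)^2,\\
\mathbf B(s,t)=(Xs,\ Xxs+X\delta t).
\end{gather*}
For $v=\mathbf B(s,t)$, Taylor's formula and $X^2\delta^3=1$ give
\[
v_1^2g(v_2/v_1)-Q(v)=\frac{t^3}{2s}\int_0^1(1-u)^2g'''(x+u\delta t/s)\,du .
\]
Therefore
\[
S_x=\sum_{v\in\G}\phi(\mathbf B^{-1}v)\,e(Q(v)),
\]
where $\phi$ is smooth and supported in $[1,2]\times[-2,2]$. Its derivatives of order $j\le6$ are $O(H^j)$.

\smallskip
\noindent\emph{Differencing and Poisson summation.}
Let $\mathbf A$ be the Hessian matrix of $Q$, so that $Q(v+h)-Q(v)=Q(h)+\langle\mathbf Ah,v\rangle$. Put $\phi_h=\phi(\cdot+\mathbf B^{-1}h)\,\overline\phi$. Expanding $|S_x|^2$ and applying Poisson summation in $v$, we find
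\[
|S_x|^2\le\frac{X^2\delta}\rho\sum_{h\in\G}\sum_{\nu\in\G^*}
\bigl|\widehat{\phi_h}\bigl(\mathbf B^{\mathsf T}(\nu-\mathbf Ah)\bigr)\bigr| .
\]
Here $\phi_h=0$ unless $|\mathbf B^{-1}h|\le5$, and $\widehat{\phi_h}(u)\ll H^6(1+|u|)^{-6}$. In the notation \eqref{eq:C}, since $X=\delta^{-3/2}$,
\[
\mathbf B^{\mathsf T}(\nu-\mathbf Ah)=(\delta^{-3/2}f_0,\ \delta^{-1/2}f_1),\qquad
\mathbf B^{-1}h=(\delta^{3/2}f_3,\ \delta^{1/2}f_2).
\]
These four numbers are the coordinates of the point $a_\delta C(x)(h,\nu)$ of $\Lambda(x,\delta)$. By \eqref{eq:count},
\[
|S_x|^2\ll\rho^{-1}X^2\delta H^6\alpha(\Lambda(x,\delta)).
\]
Take square roots and apply Lemma~\ref{lem:curve}. The whole sum is
\[
\ll\max(1,\rho^{-1})H^3X\delta^{-1/2-\eps},
\]
and $X\delta^{-1/2}=X^{4/3}$.
\end{proof}

\section{Hardy's function near the squares}\label{sec:Z}

We now compare a weighted average of $Z$ with the same average of $\zeta$. Proposition~\ref{prop:sum} makes the first small, and a resonator makes the second large.

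\subsection{Smoothing}
Let $\Psi(u)=\exp(-\cosh u)$, and in this section write $\widehat\Psi(v)=\int_\R\Psi(u)e^{-ivu}du$. The function $\Psi$ decays doubly exponentially in the strip $|\im u|\le\frac32$, since $\frac32<\frac\pi2$. Moving the contour gives
\begin{equation}\label{eq:Psi}
\widehat\Psi^{(j)}(v)\ll_je^{-3|v|/2}.
\end{equation}
For $t\ge2$ and real $v$ with $|v|\le2\log t$,
\begin{equation}\label{eq:smooth}
\int_\R\zeta(\tfrac12+it+iu)e^{ivu}\Psi(u)\,du
=\sum_{n\ge1}n^{-1/2-it}\,\widehat\Psi(\log n-v)+O(t^{-1}).
\end{equation}
To see this, move the contour to $\im u=-1$ and integrate the Dirichlet series termwise. The error term accounts for the pole at $u=-t-i/2$.

Fix a smooth function $w\ge0$, supported in $[1,2]$ and not identically zero. Let $|U|\le(\log X)^2$, and put
\[
t_m=4m^2+U,\qquad
\Av[f]=\sum_mw(m/X)\int_\R f(t_m+u)\Psi(u)\,du .
\]
Then $\Av[1]\asymp X$. All estimates in this section are uniform in $U$.

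\begin{lemma}[Cancellation in the signed average]\label{lem:signed}
For $X^{-1}\le r\le X$,
\[
\Av\bigl[Z(t)r^{it}\bigr]\ll_\eps(r+r^{-1})^{3/2}X^{5/6+\eps}.
\]
\end{lemma}

\begin{proof}
Stirling's formula gives
\begin{gather*}
\theta(t)=\frac t2\log\frac t{2\pi e}-\frac\pi8+O(t^{-1}),\\
\theta'(t)=\frac12\log\frac t{2\pi}+O(t^{-1}),\qquad\theta''(t)\ll t^{-1}.
\end{gather*}
So there are real constants $c_1,c_2$ such that, for $X\le m\le2X$ and $|u|\le X$,
\[
\theta(t_m+u)=4m^2\log m+c_1m^2-\frac\pi8+(U+u)(\log m+c_2)
+O\Bigl(\frac{1+U^2+u^2}{X^2}\Bigr).
\]
We insert this in $Z=e^{i\theta}\zeta$, and estimate the error using $\zeta(\frac12+it)\ll(1+|t|)^{1/4}$. The range $|u|>X$ is negligible. Then \eqref{eq:smooth}, with $v=\log(mr)+c_2$, gives
\begin{multline*}
\Av\bigl[Z(t)r^{it}\bigr]=c\sum_{m,n}\frac{w(m/X)}{\sqrt n}\Bigl(\frac mn\Bigr)^{iU}
\widehat\Psi\Bigl(\log\frac n{mr}-c_2\Bigr)\\
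\times e\Bigl(\beta m^2-\frac2\pi m^2\log\frac nm\Bigr)+O(1),
\end{multline*}
where $|c|=1$ and $\beta=(c_1+4\log r)/(2\pi)$.

Use a smooth partition of unity in $n$, with pieces supported in $[Y,2Y]$ and $Y$ running over the powers of $\sqrt2$. Put $\rho=X/Y$. After a change of $\beta$, the phase is that of Proposition~\ref{prop:sum} with $g(x)=-\frac2\pi\log x$. By \eqref{eq:Psi}, the derivatives of order $j\le6$ of the amplitude, as a function of $(m/X,n/Y)$, are
\[
\ll X^{-1/2}\rho^{1/2}(r+r^{-1})^{3/2}\min(\rho,\rho^{-1})^{3/2}(1+|U|)^j .
\]
Proposition~\ref{prop:sum}, with $H=1+|U|$, bounds this piece by
\[
\ll(r+r^{-1})^{3/2}\min(\rho,\rho^{-1})X^{5/6+\eps}.
\]
The sum of $\min(\rho,\rho^{-1})$ over $Y$ is $O(1)$.
\end{proof}

\subsection{Off-diagonal terms}
We need a special case of Baker's theorem \cite[Theorem~1]{Baker}. There is an absolute constant $C$ with the following property. Let $A_0,B_0\ge4$. Let $r\ne1$ be a positive rational number with numerator and denominator at most $A_0$. Let $q\ge1$ and $l$ be integers with $q,|l|\le B_0$. Then
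\begin{equation}\label{eq:baker}
|2q\log r-\pi l|\ge\exp\bigl(-C\log A_0\,\log(B_0\log A_0)\bigr).
\end{equation}
The linear form here is $2q\log r+il\log(-1)$. It is nonzero because $r\ne1$ and $e^\pi$ is transcendental.

From now on put $P=(\log X)^{1/3}$.

\begin{lemma}[Quadratic sums at logarithms of rationals]\label{lem:weyl}
Let $r\ne1$ be a positive rational number with numerator and denominator at most $e^{12P}$. Then
\[
\sum_mw(m/X)\,r^{it_m}\ll Xe^{-20P}.
\]
\end{lemma}

\begin{proof}
We have $r^{it_m}=r^{iU}e(\beta m^2)$ with $\beta=\frac2\pi\log r$. By Dirichlet's theorem there are coprime $l,q$ with $1\le q\le X$ and $|q\beta-l|\le X^{-1}$. Weyl's inequality \cite[Chapter~3]{Montgomery} and partial summation bound the sum by
\[
\ll Xq^{-1/2}+(X\log X)^{1/2}.
\]
It remains to show that $q>e^{40P}$ when $X$ is large. Otherwise $|l|\le e^{41P}$, and \eqref{eq:baker} gives $\pi/X\ge\exp(-O(P^2))$. This is false, because $P^2=(\log X)^{2/3}$.
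\end{proof}

\subsection{Resonance}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Let $\Pi=\prod_{p\le P}p\le e^{2P}$, and put
\[
\mathcal R(t)=\prod_{p\le P}|1+p^{it}|^2=\sum_{a,b\mid\Pi}(b/a)^{it}.
\]
The sum has at most $e^{2P}$ terms, so $0\le\mathcal R\le e^{2P}$.

\smallskip
\noindent\emph{Three averages.}
Applying Lemma~\ref{lem:weyl} to the terms $a\ne b$, we get
\begin{equation}\label{eq:av1}
\Av[\mathcal R]=\Av[1]\prod_{p\le P}2+o(X).
\end{equation}
Next, \eqref{eq:smooth} gives
\[
\Av\bigl[\zeta(\tfrac12+it)\mathcal R\bigr]
=\sum_{a,b\mid\Pi}\sum_{n\ge1}\frac{\widehat\Psi(\log(an/b))}{\sqrt n}
\sum_mw(m/X)\Bigl(\frac b{an}\Bigr)^{it_m}+O(1).
\]
By \eqref{eq:Psi}, the terms with $n>e^{10P}$ contribute
\[
\ll Xe^{5P}\sum_{n>e^{10P}}n^{-2}\ll Xe^{-5P}.
\]
By Lemma~\ref{lem:weyl}, the terms with $n\le e^{10P}$ and $an\ne b$ contribute $\ll Xe^{2P+5P-20P}$. The terms with $an=b$ remain, and they give
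\begin{equation}\label{eq:av2}
\Av\bigl[\zeta(\tfrac12+it)\mathcal R\bigr]=\Av[1]\prod_{p\le P}(2+p^{-1/2})+o(X).
\end{equation}
Finally, Lemma~\ref{lem:signed} gives
\begin{equation}\label{eq:av3}
\Av[Z\mathcal R]\ll e^{5P}X^{6/7}=o(X).
\end{equation}

\smallskip
\noindent\emph{Extraction of large values.}
Put $V=\prod_{p\le P}(1+\frac12p^{-1/2})$. Chebyshev's estimate gives $\log V\gg\sqrt P/\log P$. Since $\frac3{20}<\frac16$, for large $X$ we have
\[
V/10\ge\exp\bigl((\log X)^{3/20}\bigr).
\]
Let $Z_\pm=\max(\pm Z,0)=\frac12(|Z|\pm Z)$. Since $|Z(t)|=|\zeta(\frac12+it)|$, equations \eqref{eq:av1}--\eqref{eq:av3} imply
\[
\Av[Z_\pm\mathcal R]\ge\tfrac13V\Av[\mathcal R].
\]
The range $|u|>2\log\log X$ contributes $O(1)$ to the left side, because $\cosh u\ge\frac12(\log X)^2$ there. The points where $Z_\pm\le V/10$ contribute at most $\frac1{10}V\Av[\mathcal R]$. So the pairs $(m,u)$ with
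\[
|u|\le2\log\log X,\qquad\pm Z(t_m+u)>V/10
\]
contribute at least $\frac15V\Av[\mathcal R]\gg X$. A single $m$ contributes $\ll e^{2P}X^{2\mu+\eps/2}$. Hence at least $X^{1-2\mu-\eps}$ values of $m$ occur.
\end{proof}

\section{Late real zeros and the weak form}\label{sec:weak}

It remains to combine Proposition~\ref{prop:early} with Theorem~\ref{thm:Z}. We distinguish two cases according to the truth of the Riemann hypothesis, and reach the conclusion in both.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
\noindent\emph{Suppose that the Riemann hypothesis is false.}
Since $\xi$ has no real zeros, $\Xi$ has a zero in the interior of $\Qd$. By Hurwitz's theorem, for all large $N$ the function $\Xi_N$ has a nonreal zero in $\Qd$ with bounded real part.

Apply Theorem~\ref{thm:Z} with $\mu=\frac16$, $U=0$, and $\sqrt N$ in place of $X$. It gives points $x_\pm\in[3N,17N]$ with $\pm Z(x_\pm)\ge1$. At these points $|\Xi|\gg e^{-17\pi N/4}$ by \eqref{eq:stirling}, whereas $R_N\ll N^2e^{-\pi N^2}$. So $\Xi_N$ takes opposite signs at $x_+$ and $x_-$, and it has a real zero $\gamma\ge3N$. In this case the conclusion holds for every large $N$.

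\smallskip
\noindent\emph{Suppose that the Riemann hypothesis is true.}
Then $\Xi$ has no nonreal zeros. By Proposition~\ref{prop:early}, for all large $N$ the function $\Xi_N$ has a nonreal zero $z\in\Qd$ with
\begin{equation}\label{eq:earlyzero}
\re z<T_N+4\log\log(N+1).
\end{equation}
Apply Theorem~\ref{thm:Z} with $\mu=0$, the minus sign, and
\[
U=\frac6\pi\log X+3(\log X)^{1/7}.
\]
For each of the at least $X^{1-\eps}$ resulting integers $m$, put $N=m-1$. By \eqref{eq:TN} there is a real point
\[
x=T_N+3(\log X)^{1/7}+O(\log\log X)
\]
at which $-Z(x)\ge\exp((\log X)^{3/20})$. Proposition~\ref{prop:model} shows that $F_N(x)$ is positive and that
\[
\log F_N(x)\ge(\log X)^{3/20}-O\bigl((\log X)^{1/7}\bigr).
\]
Since $\frac3{20}>\frac17$, we have $F_N(x)>1$ for large $X$.

For fixed $N$, Lemma~\ref{lem:tail} and the exponential decay of $\Xi$ show that $F_N(t)\to0$ as $t\to+\infty$. Hence $F_N(\gamma)=1$ for some $\gamma>x$. By \eqref{eq:factor}, $\gamma$ is a real zero of $\Xi_N$. Comparison with \eqref{eq:earlyzero} gives $\gamma-\re z\ge(\log N)^{1/7}$ when $X$ is large.
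\end{proof}

\end{document}
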